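\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{thmcor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{citethm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Steenrod squares on skein lasagna modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skein lasagna modules extend Khovanov homology to an invariant of smooth $4$-manifolds. We show that the mod $2$ Steenrod algebra acts on them, compatibly with gluing. The action is nontrivial even for closed, simply connected manifolds: the class of a dotted line in the complex projective plane is nonzero and lies in the image of $\Sq^2$. It follows that every even Steenrod square acts nontrivially on the module of some closed $4$-manifold.
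\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov homology has been enlarged in two directions. Lipshitz and Sarkar realized it as the cohomology of a spectrum~\cite{LS-type}. The resulting Steenrod operations distinguish knots with the same homology~\cite{Seed} and sharpen Rasmussen's genus bound~\cite{LS-s}. Morrison, Walker and Wedrich extended it to an invariant $\Sk(X,L)$ of a compact, oriented, smooth $4$-manifold $X$ with a framed oriented link $L\subset\partial X$~\cite{MWW}. This is the \emph{skein lasagna module}, and Ren and Willis showed that it detects exotic smooth structures~\cite{RW}.

This raises two questions. Do the Steenrod operations pass to $4$-manifolds? If so, do they see anything when there is no boundary link to inherit them from? We answer both questions affirmatively.

Throughout, coefficients are in $\F=\F_2$, and $\A$ is the mod $2$ Steenrod algebra. We build $\Sk(X,L)$ from Khovanov homology in its usual conventions. The $\mathfrak{gl}_2$ convention of~\cite{MWW,RW} is the mirror one, so up to regrading our $\Sk(X)$ is their $\Sk^2_0(\overline X;\F)$. In particular, our $\CP^2$ plays the role of their $\overline{\CP}{}^2$. The module splits into pieces $\Sk^{i,j}(X,L;a)$, indexed by a homological degree $i$, a quantum degree $j$ and a class $a\in H_2(X,L;\Z)$. The definitions are recalled in Section~\ref{sec:review}.

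\begin{theorem}\label{thm:action}
For every $(X,L)$, the module $\Sk(X,L)$ carries an action of $\A$, with
\[
\Sq^n\colon \Sk^{i,j}(X,L;a)\longrightarrow\Sk^{i+n,j}(X,L;a).
\]
It has the following properties.
\begin{enumerate}
\item On $\Sk(B^4,L)=\Kh(L)$ it is the Lipshitz--Sarkar action.
\item It commutes with the maps induced by orientation-preserving diffeomorphisms, and more generally by inclusions $X\subset\operatorname{int}X'$ together with a framed cobordism from $L$ to $L'\subset\partial X'$ in the complement of $X$.
\item It satisfies the Cartan formula for disjoint unions, boundary connected sums and connected sums.
\end{enumerate}
These properties determine the action.
\end{theorem}

The class of an embedded surface is annihilated by every operation of positive degree. It can, however, be the value of one. Let $\ell\in\Sk^{0,0}(\CP^2;1)$ be the class of a projective line carrying one dot.

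\begin{theorem}\label{thm:plane}
The group $\Sk^{0,0}(\CP^2;1)$ is isomorphic to $\F$ and is generated by $\ell$. The operation
\[
\Sq^2\colon\Sk^{-2,0}(\CP^2;1)\longrightarrow\Sk^{0,0}(\CP^2;1)
\]
is surjective.
\end{theorem}

The Cartan formula then gives:

\begin{thmcor}\label{cor:sums}
For every $k\geq1$, the operation $\Sq^{2k}$ is nonzero on $\Sk(\#^k\CP^2)$. More generally, suppose that $X$ is connected, $\Sk(X,L)\neq0$, and $X$ contains $k$ disjoint smoothly embedded spheres of square $+1$. Then $\Sq^m$ is nonzero on $\Sk(X,L)$ for some $m\geq2k$.
\end{thmcor}

Theorem~\ref{thm:action} rests on the theorem of Lipshitz and Sarkar that cobordism maps are $\A$-linear~\cite{LS-s}, and on the K\"unneth theorem of Lawson, Lipshitz and Sarkar~\cite{LLS}. Kauffman, Nikonov and Ogasa have also considered the Khovanov homotopy type in connection with $4$-manifolds~\cite{KNO}. The nonvanishing of the module of the projective plane is due to Ren and Willis~\cite{RW}, and our proof that $\ell\neq0$ follows their method, based on Ren's study of torus links~\cite{Ren}. The new assertion in Theorem~\ref{thm:plane} is the one about $\Sq^2$. The closest earlier indication of it is Ren's observation that spatial refinements of the $s$-invariant need not satisfy the adjunction inequality in sums of projective planes~\cite{Ren-adj}.

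We do not construct a spectrum with cohomology $\Sk(X,L)$, and we do not obtain new exotic pairs.

Section~\ref{sec:review} reviews the Steenrod action on Khovanov homology and the definition of $\Sk(X,L)$. Section~\ref{sec:action} proves Theorem~\ref{thm:action}. Section~\ref{sec:comp} proves Theorem~\ref{thm:plane} and Corollary~\ref{cor:sums}. Section~\ref{sec:further} lists some questions.

\section{Khovanov homology and skein lasagna modules}\label{sec:review}

\subsection{The Steenrod action on links}
The homology of the unknot has generators $1$ and $x$ in bidegrees $(0,1)$ and $(0,-1)$. An oriented cobordism $\Sigma$ induces a map of bidegree $(0,\chi(\Sigma))$. Tensor products of $\A$-modules carry the action given by the Cartan formula
\[
\Sq^n(v\otimes w)=\sum_{r+s=n}\Sq^rv\otimes\Sq^sw .
\]
The coproduct of $\A$ is coassociative and cocommutative. So the tensor product of a finite unordered family of $\A$-modules is an $\A$-module, the empty product being $\F$.

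\begin{citethm}\label{cite:spectra}
For an oriented link diagram $D$, the group $\Kh^{*,j}(D)$ is the reduced cohomology of a finite spectrum, and hence an $\A$-module~\cite{LS-type}. Moreover:
\begin{enumerate}
\item \cite{LS-type} Changing the orientation of $D$ only shifts the gradings of this module. If $D_0$ is the $0$-resolution of a crossing, the map $\Kh(D)\to\Kh(D_0)$ in the skein exact sequence is induced by a map of spectra, so it is $\A$-linear.
\item \cite[Theorem 4]{LS-s} The map associated to a sequence of Reidemeister and Morse moves is $\A$-linear.
\item \cite{LLS} The K\"unneth isomorphism $\Kh(D)\otimes\Kh(D')\to\Kh(D\sqcup D')$ is induced by an equivalence of spectra, so it is $\A$-linear.
\end{enumerate}
\end{citethm}

We need a single computation of this action.

\begin{citethm}[\cite{LS-square}]\label{cite:34}
For the positive torus knot $T(3,4)$, the operation $\Sq^2\colon\Kh^{2,11}\to\Kh^{4,11}$ is nonzero.
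\end{citethm}

\subsection{Fillings}
A \emph{filling} $G$ of $(X,L)$ consists of finitely many disjoint $4$-balls $B_r\subset\operatorname{int}X$, framed oriented links $L_r\subset\partial B_r$, and a framed oriented surface $\Sigma\subset X\setminus\bigcup_r\operatorname{int}B_r$ which is a cobordism from $\bigcup_rL_r$ to $L$. Its space of \emph{labels} is
\[
V_G=\bigotimes_r\Kh(\partial B_r,L_r),
\]
with the quantum grading shifted by $\chi(\Sigma)$. Coning off the $L_r$ gives a class in $H_2(X,L;\Z)$. A \emph{dot} is a ball whose link is an unknot, labeled by $x$.

The next theorem explains the notation $\Kh(\partial B_r,L_r)$.

\begin{citethm}[\cite{MWW}]\label{cite:MWW}
\leavevmode
\begin{enumerate}
\item A link $L$ in an oriented $3$-sphere $S$ has a well-defined homology $\Kh(S,L)$. Each presentation of $(S,L)$ by a diagram $D$ identifies this group with $\Kh(D)$. Any two such identifications differ by the map associated to a sequence of Reidemeister moves and planar isotopies.
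\item A filling $G$ of $(B,L)$, where $B$ is a $4$-ball, has a well-defined evaluation map
\[
\ev_G\colon V_G\longrightarrow\Kh(\partial B,L).
\]
To compute it, join the balls $B_r$ into a single ball by tubes missing $\Sigma$. Then $\ev_G$ is the K\"unneth isomorphism followed by the map of the cobordism $\Sigma$ from the split union of the $L_r$ to $L$.
\end{enumerate}
\end{citethm}

\begin{definition}\label{def:skein}
The module $\Sk(X,L)$ is the quotient of $\bigoplus_GV_G$ by two kinds of relations.
\begin{enumerate}
\item If $G$ and $G'$ are isotopic rel $\partial X$, each label of $G$ is identified with the label of $G'$ to which the isotopy carries it.
\item Suppose $G'$ is obtained from $G$ by replacing a ball $B_r$ with a filling $H$ of $(B_r,L_r)$. Write $V_G=\Kh(\partial B_r,L_r)\otimes W$, so that $V_{G'}=V_H\otimes W$. Then each $v\in V_{G'}$ is identified with $(\ev_H\otimes\mathrm{id}_W)(v)\in V_G$.
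\end{enumerate}
\end{definition}

We omit $L$ from the notation when it is empty. Evaluation identifies $\Sk(B^4,L)$ with $\Kh(L)$.

\begin{citethm}[\cite{MN}]\label{cite:sum}
Attaching a $4$-handle induces an isomorphism of skein lasagna modules. Over a field, the union of fillings induces an isomorphism
\[
\Sk(X_1,L_1)\otimes\Sk(X_2,L_2)\longrightarrow\Sk(X_1\natural X_2,L_1\sqcup L_2),
\]
and likewise for the connected sum $X_1\#X_2$.
\end{citethm}

\section{Steenrod operations respect the skein relations}\label{sec:action}

We let $\A$ act on the labels of each filling, and check that the relations form a submodule.

\begin{lemma}\label{lem:sphere}
The group $\Kh(S,L)$ has an $\A$-module structure which does not depend on a diagram. Orientation-preserving diffeomorphisms of pairs induce $\A$-linear maps.
\end{lemma}
\begin{proof}
Choose a diagram $D$ and transport the action from $\Kh(D)$. By Theorem~\ref{cite:MWW}(1) and Theorem~\ref{cite:spectra}(2), a second choice gives the same action. A diffeomorphism carries a presentation of one pair to a presentation of the other by the same diagram. In these presentations it induces the identity.
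\end{proof}

Thus every $V_G$ is an $\A$-module.

\begin{lemma}\label{lem:ev}
For every filling $H$ of a $4$-ball, the map $\ev_H$ is $\A$-linear.
\end{lemma}
\begin{proof}
Factor $\ev_H$ as in Theorem~\ref{cite:MWW}(2), and present the cobordism by a movie starting at a split diagram. The first factor is $\A$-linear by repeated use of Theorem~\ref{cite:spectra}(3). The second is $\A$-linear by Theorem~\ref{cite:spectra}(2). If $H$ has no balls, the movie starts at the empty diagram, whose homology is the trivial module $\F=V_H$.
\end{proof}

The argument needs each movie to be realized by \emph{some} map of spectra. It does not need that map to be independent of the movie or of the tubes, because the independence is used only after passing to cohomology.

\begin{proof}[Proof of Theorem~\ref{thm:action}]
Each relation in Definition~\ref{def:skein} has the form $v+f(v)$, where $f\colon V_{G'}\to V_G$ is linear and $v$ ranges over $V_{G'}$. The map $f$ is $\A$-linear, by Lemma~\ref{lem:sphere} for the first kind of relation and by Lemma~\ref{lem:ev} for the second. So for $\alpha\in\A$,
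\[
\alpha\bigl(v+f(v)\bigr)=\alpha v+f(\alpha v)
\]
is again a relation, and the action descends to $\Sk(X,L)$. It changes neither the filling nor the quantum degree of a label, so it has the stated degrees.

Property (1) is Lemma~\ref{lem:ev}. A diffeomorphism acts on labels by the maps of Lemma~\ref{lem:sphere}. An inclusion enlarges the surface of a filling and leaves its balls and labels alone. This proves (2). Each map in (3) sends a pair of labels to their tensor product, on the union of the two fillings, so it is $\A$-linear by construction.

For uniqueness, let $G$ be a filling. The map $V_G\to\Sk(X,L)$ is induced by the inclusion $\bigsqcup_rB_r\subset X$ and the cobordism $\Sigma$. It is therefore $\A$-linear for any action satisfying (1)--(3). The images of these maps span $\Sk(X,L)$.
\end{proof}

\section{Computations}\label{sec:comp}

The plane $\CP^2$ is obtained from $B^4$ by attaching a $2$-handle along a $(+1)$-framed unknot, and then a $4$-handle. Let $T_k$ be the positive torus link $T(2k+1,2k+1)$ with the orientations of $k$ components reversed. It consists of parallel copies of the attaching circle. Capping it with $2k+1$ parallel copies of the core gives a filling with a single ball, in the homology class of a line. So we have $\A$-linear maps
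\[
\iota_k\colon\Kh^{i,j}(T_k)\longrightarrow\Sk^{i,\,j+2k+1}(\CP^2;1).
\]
The link $T_0$ is the unknot, and $\ell=\iota_0(x)$.

There is a cobordism from $T_k$ to $T_{k+1}$ which consists of $T_k\times[0,1]$ and an annulus bounded by two adjacent, oppositely oriented new components. Let $\psi_0$ be the map it induces, and let $\psi_1$ be the map induced when the annulus carries a dot. Their bidegrees are $(0,0)$ and $(0,-2)$. The $2$-handle formula of Manolescu and Neithalath specializes as follows.

\begin{citethm}[\cite{MN}; see also~\cite{MWW-handles}]\label{cite:handle}
The maps $\iota_k$ identify $\Sk(\CP^2;1)$ with the quotient of $\bigoplus_{k\geq0}\Kh(T_k)$ by the relations
\[
\beta(v)\sim v,\qquad \psi_0(v)\sim0,\qquad\psi_1(v)\sim v.
\]
Here $\beta$ ranges over the automorphisms of $\Kh(T_k)$ induced by those braidings of the parallel copies which respect their orientations.
\end{citethm}

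To control the maps $\psi_1$ we use Bar-Natan's deformation, with Frobenius algebra $\F[x]/(x^2+x)$~\cite{BN,Turner}. It is a filtered complex whose associated graded complex is Khovanov's. Its homology has a canonical basis indexed by the orientations of the link. The map of a cobordism with no closed components sends the basis element of an orientation to a sum of basis elements, one for each extension of that orientation over the cobordism (compare~\cite{Ras}). Write $\mathfrak s_k$ for the basis element of the given orientation of $T_k$. The \emph{filtration level} of a homology class is the largest $j$ such that the class has a representative in quantum degrees at least $j$.

\begin{citethm}[Ren~\cite{Ren}]\label{cite:Ren}
For all $k\geq0$:
\begin{enumerate}
\item $\Kh^{i,j}(T_k)=0$ if $i>0$, or if $i=0$ and $j<-2k-1$;
\item $\Kh^{0,-2k-1}(T_k)\cong\F$;
\item $s^{\F}(T_k)=-2k$, that is, $\mathfrak s_k$ has filtration level $-2k-1$.
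\end{enumerate}
\end{citethm}

Let $g_k$ be the nonzero element of $\Kh^{0,-2k-1}(T_k)$. In particular, $g_0=x$.

\begin{prop}\label{prop:line}
We have $\Sk^{0,0}(\CP^2;1)\cong\F$, and $\iota_k(g_k)=\ell\neq0$ for every $k$.
\end{prop}
\begin{proof}
We first show that $\psi_1(g_k)=g_{k+1}$. In the deformed theory, the annulus cobordism sends $\mathfrak s_k$ to $\mathfrak s_{k+1}+\mathfrak s'$, where $\mathfrak s'$ belongs to the orientation with both new components reversed. Choose a point on a new component. One of the two idempotents $x$ and $x+1$, acting at that point, fixes $\mathfrak s_{k+1}$ and kills $\mathfrak s'$. Composing with it gives a chain map $\Psi$ of filtered degree $-2$ with $\Psi_*(\mathfrak s_k)=\mathfrak s_{k+1}$. Both idempotents have lowest-degree term $x$, so the associated graded map of $\Psi$ induces $\psi_1$.

Represent $\mathfrak s_k$ by a cycle $z$ in quantum degrees at least $-2k-1$. Suppose that $\psi_1(g_k)=0$. Then the part of $\Psi(z)$ in degree $-2k-3$ is a boundary in the associated graded complex. Hence $\Psi(z)$ is homologous to a cycle in degrees at least $-2k-1$. This contradicts Theorem~\ref{cite:Ren}(3) for $T_{k+1}$.

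Now consider bidegree $(0,0)$ in Theorem~\ref{cite:handle}. The direct sum there has basis $g_0,g_1,\dots$. Each $\beta$ fixes $g_k$, since a one-dimensional space over $\F$ has only the identity automorphism. The relations of the second kind come from the groups $\Kh^{0,-2k-3}(T_k)$, which vanish. The relations of the third kind are $g_k\sim g_{k+1}$. The quotient is therefore one-dimensional, generated by the common image of the $g_k$.
\end{proof}

\begin{lemma}\label{lem:33}
There is a class $b\in\Kh^{-2,-3}(T_1)$ with $\Sq^2b=g_1$ and $\Sq^mb=0$ for $m>2$.
\end{lemma}
\begin{proof}
Let $\Delta^2=(\sigma_1\sigma_2)^3$ be the full twist on three strands. The closures of the braids
\[
\Delta^2\sigma_1\sigma_2,\qquad\Delta^2\sigma_1,\qquad\Delta^2
\]
are positive diagrams, each after the first being the $0$-resolution of the last crossing of the one before. The first is $T(3,4)$ and the last is $T(3,3)$.

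In each of the two corresponding $1$-resolutions, the turnback can be pulled through the full twist. This shows that they are an unknot and a two-component unlink. Once oriented, each has exactly four negative crossings. Indeed, one strand of the full twist runs opposite to the other two, and the remaining crossing $\sigma_1$ in the first case is a positive kink. So at both steps the skein exact sequence reads
\[
\Kh^{i-5,*}(D_1)\longrightarrow\Kh^{i,j}(D)\longrightarrow\Kh^{i,j-1}(D_0),
\]
with $\Kh(D_1)$ concentrated in homological degree zero. It follows that the composite
\[
\pi\colon\Kh^{i,11}(T(3,4))\longrightarrow\Kh^{i,9}(T(3,3))
\]
is injective for $i=4$. It is $\A$-linear by Theorem~\ref{cite:spectra}(1).

By Theorem~\ref{cite:34} there is $b'\in\Kh^{2,11}(T(3,4))$ with $\Sq^2b'\neq0$. Then $\Sq^2\pi(b')=\pi(\Sq^2b')\neq0$. Reversing one component of $T(3,3)$ makes four crossings negative, which shifts bidegrees by $(-4,-12)$. So $\pi(b')$ becomes a class $b\in\Kh^{-2,-3}(T_1)$, and $\Sq^2b$ is the nonzero element $g_1$ of $\Kh^{0,-3}(T_1)$. The higher squares of $b$ vanish by Theorem~\ref{cite:Ren}(1).
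\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The first statement is part of Proposition~\ref{prop:line}. Put $c=\iota_1(b)\in\Sk^{-2,0}(\CP^2;1)$. By Lemma~\ref{lem:33} and Proposition~\ref{prop:line},
\[
\Sq^2c=\iota_1(\Sq^2b)=\iota_1(g_1)=\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sums}]
A neighborhood of a sphere of square $+1$ is a punctured $\CP^2$, so $X\cong X'\#k\CP^2$ for some $X'$. Theorems~\ref{cite:sum} and~\ref{thm:action} give an isomorphism of $\A$-modules
\[
\Sk(X,L)\cong\Sk(X',L)\otimes\Sk(\CP^2)^{\otimes k}.
\]
In particular $\Sk(X',L)\neq0$. Choose a nonzero homogeneous element $v$ of it. This element is a finite sum of labels, each in a finite-dimensional module, so there is a largest $r\geq0$ with $\Sq^rv\neq0$. The class $c$ above has $\Sq^2c=\ell$ and $\Sq^mc=0$ for $m>2$. So the Cartan formula for $\Sq^{r+2k}(v\otimes c^{\otimes k})$ has only one nonzero term:
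\[
\Sq^{r+2k}(v\otimes c^{\otimes k})=\Sq^rv\otimes\ell^{\otimes k}\neq0.
\]
For $X=\#^k\CP^2$ we may take $X'=S^4$. Then $\Sk(X')=\F$ and $r=0$.
\end{proof}

\section{Further remarks}\label{sec:further}

Theorem~\ref{thm:plane} shows that blowing down cannot be made compatible with Steenrod operations. The map $v\mapsto v\otimes\ell$ is an injection of $\A$-modules $\Sk(X,L)\to\Sk(X\#\CP^2,L)$, and it splits as a map of vector spaces. Already for $X=S^4$ it has no $\A$-linear splitting, since every $\A$-linear map $\Sk(\CP^2)\to\F$ kills $\ell=\Sq^2c$.

We reached $\ell$ using only the link $T_1$.

\begin{question}
Is $\ell$ in the image of operations of arbitrarily large degree on the module of a single copy of $\CP^2$?
\end{question}

Seed's examples~\cite{Seed} show that the $\A$-module $\Sk(X,L)$ is a finer invariant of pairs than its underlying graded vector space, even for $X=B^4$. Those pairs are distinguished by their boundary knots, however.

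\begin{question}
Are there homeomorphic $4$-manifolds whose skein lasagna modules are isomorphic as graded vector spaces but not as $\A$-modules?
\end{question}

Finally, a quotient of the cohomology of a spectrum need not be the cohomology of a spectrum. Theorem~\ref{thm:action} gives a way to test whether a stable homotopy refinement can exist.

\begin{question}
Is each $\A$-module $\Sk^{*,j}(X,L;a)$ of finite type realized by a spectrum?
\end{question}

\end{document}
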